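\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
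\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dotU}{\dot{\mathcal{U}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bbeta}{{\bm{\beta}}}
\newcommand{\bdelta}{{\bm{\delta}}}
\newcommand{\blambda}{{\bm{\lambda}}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bnu}{{\bm{\nu}}}

\title{Interpolating Schur Algebras via Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Day and Kujawa's structure theorem for the interpolating Schur algebras. It covers the classical quotient, the based quasi-hereditary structure, the semisimplicity criterion, and the embedding into parabolic category $\mathcal{O}$. The proof uses no structure theory of the classical Schur algebra, and it also gives the presentation which they conjectured.
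\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a field $\kk$ of characteristic zero. The Schur algebra
\[
S(n,d)=\End_{\fS_d}\left((\kk^n)^{\otimes d}\right)
\]
is dual to the coalgebra of homogeneous polynomials of degree $d$ on $n\times n$ matrices \cite[Section 2.3]{Green}. Its structure constants are therefore found by evaluating a monomial at a product $xy$ of two generic matrices and reading off the coefficients.

Day and Kujawa \cite{DK} replaced the integer $d$ by an arbitrary $t\in\kk$. Working in the permutation category of Harman--Snowden \cite{HS}, they defined
\[
\bS(n,t)=\bigoplus_{\bbeta,\bdelta}\Hom_{\Perm(\fS_\infty;\mu_t)}\left(\fS_\infty/\fS_\bbeta,\fS_\infty/\fS_\bdelta\right),
\]
where $\bbeta$ and $\bdelta$ run over the ``compositions'' of $t$ with $n$ parts. The underlying category goes back to Harman \cite{Harman} and Ryba \cite{Ryba}. A counterpart in positive characteristic is developed in \cite{GHS}.

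Much of the structure of $\bS(n,t)$ is obtained in \cite{DK} by specializing $t$ to large integers and importing theorems about $S(n,d)$. Our aim is to do without those theorems. The description by generic matrices remains valid for $\bS(n,t)$, once one factor is expanded as a binomial series. Each of the main assertions then reduces to the triangularity of an explicit matrix.

\subsection{Main Results}
The main theorem of \cite{DK}, as announced in its abstract, has four parts. We prove all four from the definition of $\bS(n,t)$ and assume no result of \cite{DK}. The starting point is the product rule in Proposition~\ref{P:product}, which takes a single count of fixed points.

First, when $t=d\in\Z_{\geq0}$, the quotient of $\bS(n,d)$ by the negligible morphisms is $S(n,d)$ \cite[Theorem 5.2.1]{DK}. This is Theorem~\ref{T:quotient}. As in \cite{DK}, it follows from a calculation of the trace form.

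Second, the codeterminants form a basis which makes $\bS(n,t)$ an upper finite symmetrically based quasi-hereditary algebra, so that its locally finite-dimensional modules form a highest weight category \cite[Theorems 6.2.1, 7.3.1, 7.4.1]{DK}. See Theorems~\ref{T:basis}, \ref{T:qh}, and~\ref{T:hwc}. Day and Kujawa deduce the basis from Green's theorem for $S(n,d)$ \cite{GreenCodet}, for which straightening proofs are given in \cite{Woodcock,Brundan}. We need neither Green's theorem nor straightening. By the product rule, pairing a codeterminant with a product of minors extracts a coefficient of that product evaluated at $xy$, and the leading term of a minor of $xy$ can be read off at once. These leading terms were used by Bruns--R\"omer--Wiebe \cite[Section 3]{BRW} and Swan \cite[Theorem 5.3]{Swan} to prove that standard bideterminants are independent. Triangular pairings with bideterminants occur already in \cite{DKR}.

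Third, $\bS(n,t)$ is semisimple exactly when $n=1$ or $t\notin\Z_{\geq0}$ \cite[Theorem 7.5.1]{DK}. The original proof combines the trace form with the theorem of Harman--Snowden that nilpotent endomorphisms have trace zero. We keep the trace form and replace that theorem by the elementary fact that the idempotents span the algebra modulo commutators. Elias--Lauda \cite{EL} observed this fact for object-adapted cellular categories. Theorem~\ref{T:semisimple} also allows $n=\infty$.

Fourth, $\bS(n,t)$ is a quotient of the modified enveloping algebra of $\gl_n(\kk)$, its finitely generated modules lie in parabolic category $\cO$, and its standard modules are parabolic Verma modules \cite[Sections 8.6, 8.7]{DK}. See Theorems~\ref{T:presentation} and~\ref{T:O}, and see \cite{EA} for the earlier link between this category $\cO$ and Deligne's category. Here one leading term calculation replaces Schur--Weyl duality, the Borel--Schur subalgebras, the Doty--Giaquinto presentation, and the simplicity criterion for parabolic Verma modules. The calculation is in the style of \cite{BLM} and \cite{DG}. It also determines the kernel of the quotient map, as predicted in \cite[Remarks 8.6.4, 8.7.3]{DK}. Ryba \cite[Section 4]{Ryba} derived a closely related presentation for $\gl_\infty$ from \cite{DG}.

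Apart from definitions, we use only the Cauchy--Binet formula, the RSK correspondence, and the textbook theorems of Serre, Weyl, and Poincar\'e--Birkhoff--Witt on Lie algebras.

\section{Notation and Combinatorics}

\subsection{Weights and Matrices}
Fix $t\in\kk$ and $n\in\N\cup\{\infty\}$, and put $[1,n]=\{i\in\N\mid i\leq n\}$. If $n=\infty$, weights and numerical matrices are required to have finitely many nonzero entries.

Let $\Lambda$ be the set of $\bbeta=(\beta_i)_{i\in[1,n]}$ with $\beta_i\in\Z_{\geq0}$ for $i\geq2$ and $\sum_i\beta_i=t$. Let $\Lambda^+$ be the subset on which $\beta_2\geq\beta_3\geq\dotsb$. The \emph{dominance order} is given by
\[
\bbeta\preceq\blambda\quad\Longleftrightarrow\quad\sum_{i>k}\lambda_i\leq\sum_{i>k}\beta_i\ \text{ for all }k\geq1.
\]
Only finitely many weights lie above a given one. By \emph{downward induction} we mean induction on their number.

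Let $\cM$ be the set of $n\times n$ matrices $q$ whose entries sum to $t$ and satisfy $q_{i,j}\in\Z_{\geq0}$ for $(i,j)\neq(1,1)$. Those with row sums $\bdelta$ and column sums $\bbeta$ form a finite set $\cM(\bdelta,\bbeta)$. Write $q^*$ for the transpose of $q$ and $e_{i,j}$ for the matrix units. The numbers
\[
m(\bbeta)=t-\beta_1\qquad\text{and}\qquad m(q)=t-q_{1,1}
\]
are nonnegative integers. For $d\in\Z$, define $\bbeta(d)$ and $q(d)$ by changing the first entry so that the total becomes $d$.

\subsection{Semistandard Matrices}
If $r$ is a matrix of nonnegative integers, let $\Tab(r)$ be the left justified array whose $i$th row is weakly increasing and contains $r_{i,j}$ copies of $j$. Call $r\in\cM(\blambda,\bbeta)$ \emph{semistandard} if $\Tab(r(d))$ is a semistandard Young tableau for $d\gg0$. Such an $r$ is upper triangular and has $\blambda\in\Lambda^+$.

The condition says that no $1$ occurs below the first row and that the rows below the first form a semistandard tableau. It can be tested at any single $d\geq2m(\bbeta)$. Indeed, the first row then begins with at least $m(\bbeta)$ ones, while the second row has at most $m(\bbeta)$ entries.

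Let $\cP(\bdelta,\bbeta)$ be the set of pairs $(q,r)\in\bigcup_{\blambda\in\Lambda^+}\cM(\bdelta,\blambda)\times\cM(\blambda,\bbeta)$ for which $q^*$ and $r$ are semistandard. We call $\blambda$ the \emph{shape} of the pair.

\begin{lemma}\label{L:combinatorics}
Let $\bbeta,\bdelta\in\Lambda$ and $\blambda\in\Lambda^+$.
\begin{enumerate}
\item If $\cM(\blambda,\bbeta)$ contains a semistandard matrix, then $\bbeta\preceq\blambda$. The unique semistandard matrix in $\cM(\blambda,\blambda)$ is $\diag(\blambda)$.
\item $|\cP(\bdelta,\bbeta)|=|\cM(\bdelta,\bbeta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An upper triangular $r\in\cM(\blambda,\bbeta)$ satisfies $\sum_{i>k}(\beta_i-\lambda_i)=\sum_{i\leq k<j}r_{i,j}$. These sums are nonnegative, and they all vanish exactly when $r$ is diagonal. This gives (1).

For (2), take $d\geq2\max(m(\bdelta),m(\bbeta))$. Then $s\mapsto s(d)$ identifies $\cM(\bdelta,\bbeta)$ with the nonnegative integer matrices having row sums $\bdelta(d)$ and column sums $\bbeta(d)$. Likewise, $\cP(\bdelta,\bbeta)$ is identified with the pairs of semistandard tableaux of equal shape having contents $\bdelta(d)$ and $\bbeta(d)$. The RSK correspondence \cite{Knuth} is a bijection between these two sets.
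\end{proof}

\section{The Interpolating Schur Algebra}

\subsection{The Definition}
We state the definition of \cite[Section 4]{DK} in terms of words. A \emph{word} is a sequence $\bi=(i_1,i_2,\dotsc)$ in $[1,n]$ with almost all terms equal to $1$. Its \emph{weight} is the $\bbeta\in\Lambda$ in which $\beta_i$ counts the occurrences of $i$, for each $i\geq2$. The group $\fS_\infty$ permutes positions, and the set $\cX^\bbeta$ of words of weight $\bbeta$ is the orbit $\fS_\infty/\fS_\bbeta$. The \emph{type} of a pair $(\bi,\bj)$ is the $q\in\cM$ with
\[
q_{i,j}=\left|\{a\mid i_a=i,\ j_a=j\}\right|\quad\text{for }(i,j)\neq(1,1).
\]
Taking types identifies the orbits on $\cX^\bdelta\times\cX^\bbeta$ with $\cM(\bdelta,\bbeta)$.

Let $\fS(d)\leq\fS_\infty$ be the pointwise stabilizer of $[1,d]$. Suppose $Z\subseteq\cX^\bbeta$ is stable under some $\fS(d_0)$. For $d\gg0$, the number of $\fS(d)$-fixed points in $Z$ is a polynomial in $d$, and the measure $\mu_t(Z)$ is its value at $t$ \cite[Example 3.4]{HS}. A word is fixed by $\fS(d)$ exactly when it equals $1$ after position $d$, so the fixed words may be regarded as words of length $d$.

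The algebra $\bS=\bS(n,t)$ is the direct sum, over $\bdelta,\bbeta\in\Lambda$, of the spaces of $\fS_\infty$-invariant functions $\cX^\bdelta\times\cX^\bbeta\to\kk$. It has a basis $\{\xi_q\mid q\in\cM\}$, where $\xi_q$ is the indicator function of the pairs of type $q$. The product is convolution with respect to $\mu_t$:
\begin{equation}\label{E:convolution}
(\xi_q\xi_r)(\bi,\bk)=\mu_t\{\bj\mid(\bi,\bj)\text{ has type }q\text{ and }(\bj,\bk)\text{ has type }r\}.
\end{equation}
The elements $1_\bbeta=\xi_{\diag(\bbeta)}$ are the identity morphisms, and $1_\bdelta\bS1_\bbeta$ is spanned by the $\xi_q$ with $q\in\cM(\bdelta,\bbeta)$. Exchanging the two arguments of a function gives an anti-involution $\tau:\xi_q\mapsto\xi_{q^*}$. All $\bS$-modules $M$ are assumed to satisfy $M=\bigoplus_\bbeta1_\bbeta M$.

\subsection{Structure Constants}
Let $x=(x_{i,j})$ and $y=(y_{i,j})$ be matrices of commuting variables, where $x_{1,1}$ and $y_{1,1}$ may carry formal exponents from $\kk$. For $s\in\cM$, set
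\[
x^s=\prod_{i,k}x_{i,k}^{s_{i,k}}\qquad\text{and}\qquad(xy)^s=\prod_{i,k}\Big(\sum_jx_{i,j}y_{j,k}\Big)^{s_{i,k}}.
\]
The factor of $(xy)^s$ with $(i,k)=(1,1)$ is to be read as the series
\begin{equation}\label{E:binomial}
\sum_{\ell\geq0}\binom{s_{1,1}}{\ell}(x_{1,1}y_{1,1})^{s_{1,1}-\ell}\Big(\sum_{j\geq2}x_{1,j}y_{j,1}\Big)^{\ell}.
\end{equation}
Let $C_{q,r}^s$ be the coefficient of $x^qy^r$ in $(xy)^s$. Only the terms with $\ell\leq\sum_{j\geq2}q_{1,j}$ contribute to it.

\begin{proposition}\label{P:product}
For all $q,r\in\cM$, we have $\xi_q\xi_r=\sum_{s}C_{q,r}^s\xi_s$.
\end{proposition}

\begin{proof}
Fix $(\bi,\bk)$ of type $s$. For $d\gg0$, the number of $\fS(d)$-fixed words $\bj$ in the set appearing in \eqref{E:convolution} is the coefficient of $x^{q(d)}y^{r(d)}$ in
\begin{equation}\label{E:count}
\sum_{j_1,\dotsc,j_d}\ \prod_{a=1}^dx_{i_a,j_a}y_{j_a,k_a}=\prod_{a=1}^d(xy)_{i_a,k_a}=(xy)^{s(d)}.
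\end{equation}
By \eqref{E:binomial}, this coefficient is a finite sum $\sum_\ell c_\ell\binom{d-m(s)}{\ell}$ with integers $c_\ell$ independent of $d$. The same sum with $t$ in place of $d$ is $C_{q,r}^s$.
\end{proof}

\section{Negligible Morphisms and the Classical Schur Algebra}

\subsection{The Trace Form}
The categorical trace of an endomorphism is its integral over the diagonal \cite[Proposition 8.10]{HS}. It therefore extends to the linear form on $\bS$ with $\tr(1_\bbeta)=\mu_t(\cX^\bbeta)$ and with $\tr(\xi_q)=0$ for nondiagonal $q$.

\begin{lemma}\label{L:trace}
We have $\tr(\xi_q\xi_r)=0$ unless $r=q^*$, and
\[
\tr(\xi_q\xi_{q^*})=\frac{t(t-1)\dotsb(t-m(q)+1)}{\prod_{(i,j)\neq(1,1)}q_{i,j}!}.
\]
In particular, $\tr(ab)=\tr(ba)$ for all $a,b\in\bS$.
\end{lemma}

\begin{proof}
Let $q$ have row sums $\bdelta$. The trace is $\mu_t(\cX^\bdelta)$ times the coefficient of $1_\bdelta$ in $\xi_q\xi_r$. Hence it is the value at $t$ of the polynomial which, for $d\gg0$, counts pairs of words of length $d$ with $(\bi,\bj)$ of type $q$ and $(\bj,\bi)$ of type $r$. There are none unless $r=q^*$, and then there are $d!/\prod_{i,j}q(d)_{i,j}!$ of them.
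\end{proof}

\subsection{The Classical Quotient}
The negligible morphisms make up the two-sided ideal
\[
\cN=\{a\in\bS\mid\tr(ab)=0\text{ for all }b\in\bS\}.
\]
Regard $S(n,d)$ as the algebra of $\fS_d$-invariant matrices whose rows and columns are indexed by words of length $d$. The indicator functions of the orbits form a basis. For $n=\infty$, we take $S(n,d)$ to be their span.

\begin{theorem}\label{T:quotient}
If $t\notin\Z_{\geq0}$, then $\cN=0$. If $t=d\in\Z_{\geq0}$, then $\cN$ is spanned by the $\xi_q$ with $q_{1,1}<0$, and $\bS/\cN\cong S(n,d)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:trace}, $\cN$ is spanned by the $\xi_q$ with $t\in\{0,1,\dotsc,m(q)-1\}$. This gives both descriptions of $\cN$. When $t=d$, the remaining $q$ have nonnegative entries and index the orbit basis of $S(n,d)$. For such $q,r,s$, the identity \eqref{E:count} shows that $C_{q,r}^s$ is the corresponding structure constant of $S(n,d)$.
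\end{proof}

\section{Codeterminant Basis for \texorpdfstring{$\bS(n,t)$}{S(n,t)}}

\subsection{The Basis Theorem}
For $(q,r)\in\cP(\bdelta,\bbeta)$ of shape $\blambda$, call $\xi_q\xi_r$ a \emph{codeterminant of shape $\blambda$}.

\begin{theorem}\label{T:basis}
The codeterminants indexed by $\cP(\bdelta,\bbeta)$ form a basis of $1_\bdelta\bS1_\bbeta$. The matrix $C=(C_{q,r}^s)$ which expresses them in terms of the $\xi_s$ has integer entries, does not depend on $t$, and has determinant $\pm1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:combinatorics}(2), $C$ is a finite square matrix. Its entries involve only finitely many indices, so we may assume $n$ is finite. If $(q,r)\in\cP(\bdelta,\bbeta)$, then $q$ is lower triangular, and only the term $\ell=0$ of \eqref{E:binomial} contributes to $C_{q,r}^s$. Thus $C$ is integral and independent of $t$ (as also noted in \cite[Proposition 6.2.4]{DK}). We may therefore take $t$ to be a large integer, so that all exponents below are nonnegative integers.

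Order monomials lexicographically, reading first $x$ by columns and then $y$ by rows:
\[
x_{1,1}>x_{2,1}>\dotsb>x_{n,1}>x_{1,2}>\dotsb>x_{n,n}>y_{1,1}>y_{1,2}>\dotsb>y_{n,n}.
\]
The leading term of a minor of $x$ or of $y$ is the product along its main diagonal. For subsets $A=\{a_1<\dotsb<a_k\}$ and $B=\{b_1<\dotsb<b_k\}$ of $[1,n]$, the Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
\det(xy)_{A,B}=\sum_{|J|=k}\det x_{A,J}\det y_{J,B}=\prod_{j=1}^kx_{a_j,j}\,y_{j,b_j}+\text{smaller terms},
\end{equation}
where the leading term comes from $J=[1,k]$.

Given $(q,r)\in\cP(\bdelta,\bbeta)$, let $A_c$ and $B_c$ be the sets of entries in column $c$ of $\Tab(q^*)$ and of $\Tab(r)$. For a generic matrix $z$, expand the bideterminant
\[
D_{q,r}(z)=\prod_c\det z_{A_c,B_c}=\sum_{s\in\cM(\bdelta,\bbeta)}D_{q,r}^s\,z^s.
\]
This defines an integer matrix $D=(D_{q,r}^s)$ of the same size as $C$. The $j$th smallest entry of a column lies in row $j$. Row $j$ of $\Tab(q^*)$ contains $q_{a,j}$ copies of $a$, and row $j$ of $\Tab(r)$ contains $r_{j,b}$ copies of $b$. Multiplying \eqref{E:CB} over the columns therefore gives
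\[
D_{q,r}(xy)=x^qy^r+\text{smaller terms}.
\]
But the coefficient of $x^{q'}y^{r'}$ in $D_{q,r}(xy)$ is $\sum_sC_{q',r'}^sD_{q,r}^s$. Hence $CD^*$ is unitriangular when the pairs $(q,r)$ are ordered by their monomials $x^qy^r$. It follows that $\det C=\pm1$.
\end{proof}

\begin{remark}
Since $C$ is invertible over $\Z$, the codeterminants and the $\xi_s$ have the same span over every subring of $\kk$. In particular, the two integral forms in \cite[Sections 5.3, 6.2]{DK} coincide.
\end{remark}

\section{Representation Theory of \texorpdfstring{$\bS(n,t)$}{S(n,t)}}

\subsection{The Based Quasi-Hereditary Structure}
For $\blambda\in\Lambda^+$ and $\bbeta\in\Lambda$, set
\[
X(\blambda,\bbeta)=\{\xi_r\mid r\in\cM(\blambda,\bbeta)\text{ is semistandard}\},\qquad Y(\bbeta,\blambda)=\tau(X(\blambda,\bbeta)).
\]
Let $X(\blambda)$ and $Y(\blambda)$ be the unions of these sets over $\bbeta$.

\begin{theorem}\label{T:qh}
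With these sets and the anti-involution $\tau$, the algebra $\bS$ is an upper finite symmetrically based quasi-hereditary algebra with weight poset $(\Lambda^+,\preceq)$.
\end{theorem}

\begin{proof}
We check the conditions of \cite[Definition 5.1]{BS}. The poset is upper finite. The products of the pairs in $\bigcup_\blambda Y(\blambda)\times X(\blambda)$ form a basis by Theorem~\ref{T:basis}. By Lemma~\ref{L:combinatorics}(1), the sets $X(\blambda,\bbeta)$ and $Y(\bbeta,\blambda)$ are empty unless $\bbeta\preceq\blambda$, and they equal $\{1_\blambda\}$ when $\bbeta=\blambda$. Finally, $\tau$ fixes every $1_\bbeta$ and exchanges the sets $X$ and $Y$.
\end{proof}

\subsection{Standard and Simple Modules}
For an upward closed subset $\Gamma\subseteq\Lambda^+$, let $J_\Gamma$ be the ideal generated by $\{1_\bmu\mid\bmu\in\Gamma\}$. The \emph{standard module} for $\blambda\in\Lambda^+$ is
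\[
\Delta(\blambda)=\bS1_\blambda/J_{\{\bmu\succ\blambda\}}1_\blambda.
\]
The next result is a formal consequence of Theorem~\ref{T:qh}; see \cite[Theorem 5.9]{BS}. We include the usual argument for completeness.

\begin{theorem}\label{T:hwc}
Let $\blambda\in\Lambda^+$.
\begin{enumerate}
\item The image of $Y(\bbeta,\blambda)$ is a basis of $1_\bbeta\Delta(\blambda)$.
\item The projective module $\bS1_\blambda$ has a finite filtration with top section $\Delta(\blambda)$ and with all other sections of the form $\Delta(\bmu)$, $\bmu\succ\blambda$.
\item The module $\Delta(\blambda)$ has a simple head $L(\blambda)$. Every simple module is isomorphic to exactly one of these heads.
\end{enumerate}
Thus the modules with finite-dimensional weight spaces form an upper finite highest weight category.
\end{theorem}

\begin{proof}
The space $\bS1_\bmu$ is spanned by $Y(\bmu)$ and by codeterminants of shapes $\bnu\succ\bmu$, and similarly for $1_\bmu\bS$. Hence $\bS1_\bmu\bS$ is spanned by $Y(\bmu)X(\bmu)$ modulo $J_{\{\bnu\succ\bmu\}}$. By downward induction, the codeterminants with shape in $\Gamma$ form a basis of $J_\Gamma$. This proves (1).

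If $\bmu$ is minimal in $\Gamma$, then right multiplication by the elements of $X(\bmu,\blambda)$ identifies a direct sum of copies of $\Delta(\bmu)$ with $J_\Gamma1_\blambda/J_{\Gamma\setminus\{\bmu\}}1_\blambda$. Starting from $\Gamma=\{\bmu\succeq\blambda\}$ and removing minimal elements gives (2).

The $\blambda$-weight space of $\Delta(\blambda)$ is a line which generates the module, so the sum of all proper submodules is proper. The quotient $L(\blambda)$ has highest weight $\blambda$. Since $J_{\Lambda^+}=\bS$, any simple module $M$ has $1_\blambda M\neq0$ for some $\blambda\in\Lambda^+$. If $\blambda$ is maximal with this property, then $M$ is a quotient of $\Delta(\blambda)$.
\end{proof}

The costandard module $\nabla(\blambda)$ is the graded dual of $\Delta(\blambda)$, with the action twisted by $\tau$. This duality preserves weights, so $\nabla(\blambda)$ has socle $L(\blambda)$.

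\subsection{Semisimplicity}
Write $[\bS,\bS]$ for the span of the commutators $ab-ba$.

\begin{lemma}\label{L:commutators}
An element of $\bS$ which annihilates every standard module lies in $[\bS,\bS]$.
\end{lemma}

\begin{proof}
Modulo $[\bS,\bS]$, a codeterminant $\xi_q\xi_r$ of shape $\blambda$ equals $\xi_r\xi_q\in1_\blambda\bS1_\blambda$. The latter is a combination of $1_\blambda$ and codeterminants of higher shapes. By downward induction, every $a\in\bS$ is congruent to a finite sum $\sum_{\blambda\in\Lambda^+}c_\blambda1_\blambda$.

Suppose $a\notin[\bS,\bS]$, and choose $\bmu$ minimal with $c_\bmu\neq0$. Elements of $\bS$ act on $\Delta(\bmu)$ with finite rank, so they have ordinary traces, and commutators have trace zero. The trace of $a$ on $\Delta(\bmu)$ is therefore $\sum_\blambda c_\blambda|Y(\blambda,\bmu)|=c_\bmu\neq0$.
\end{proof}

\begin{theorem}\label{T:semisimple}
The category of $\bS(n,t)$-modules is semisimple if and only if $n=1$ or $t\notin\Z_{\geq0}$.
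\end{theorem}

\begin{proof}
If $n=1$, then $\bS=\kk$. Suppose next that $t\notin\Z_{\geq0}$. If $a$ annihilates every standard module, then so does $ab$ for all $b\in\bS$. Lemma~\ref{L:commutators} gives $\tr(ab)=0$, and so $a\in\cN=0$. Thus the action map
\[
1_\bdelta\bS1_\bbeta\longrightarrow\bigoplus_{\blambda\in\Lambda^+}\Hom_\kk\left(1_\bbeta\Delta(\blambda),1_\bdelta\Delta(\blambda)\right)
\]
is injective. Both sides have dimension $|\cP(\bdelta,\bbeta)|$, so it is bijective. Consequently $\bS$ is the direct sum over $\blambda$ of the algebras of $Y(\blambda)\times Y(\blambda)$ matrices with finitely many nonzero entries. It is then a sum of simple left ideals, and every module is semisimple.

Finally, let $n\geq2$ and $t=d\in\Z_{\geq0}$, and put $\blambda=(d,0,0,\dotsc)$. The module $\bS1_\blambda$ is indecomposable because $1_\blambda\bS1_\blambda=\kk$. It is not simple, since the submodule $\cN1_\blambda$ omits $1_\blambda$ and contains $\xi_q$ for $q=-e_{1,1}+(d+1)e_{2,1}$.
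\end{proof}

\section{\texorpdfstring{$\bS(n,t)$}{S(n,t)} and the General Linear Lie Algebra}

\subsection{The Modified Enveloping Algebra}
Let $U$ be the enveloping algebra of $\gl_n=\gl_n(\kk)$, with standard generators $E_{i,j}$, and let $\varepsilon_i$ be the standard weights. For each $\bbeta$ in $t\varepsilon_1+\bigoplus_i\Z\varepsilon_i$, let $U1_\bbeta=U/\sum_iU(E_{i,i}-\beta_i)$. The modified enveloping algebra is $\dotU=\bigoplus_\bbeta U1_\bbeta$. For a weight vector $v1_\bbeta$, the product $(u1_\bdelta)(v1_\bbeta)$ is $uv1_\bbeta$ if $v1_\bbeta$ has weight $\bdelta$, and is zero otherwise.

The $\dotU$-modules are the weight modules for $\gl_n$ with weights in $t\varepsilon_1+\bigoplus_i\Z\varepsilon_i$. By Serre's presentation of $\gl_n$, this is the algebra given by generators and relations in \cite[Definition 8.2.1]{DK}. Below we set $\xi_s=0$ for $s\notin\cM$, and $1_\bbeta=0$ in $\bS$ for $\bbeta\notin\Lambda$.

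\begin{lemma}\label{L:action}
There is an action of $\gl_n$ on $\bS$ in which $1_\bbeta\bS$ has weight $\bbeta$ and
\begin{equation}\label{E:action}
E_{i,j}\cdot\xi_q=\sum_k(q_{i,k}+1)\,\xi_{q+e_{i,k}-e_{j,k}}\qquad(i\neq j).
\end{equation}
The rule $\psi(u1_\bbeta)=u\cdot1_\bbeta$ defines an algebra homomorphism $\psi:\dotU\to\bS$.
\end{lemma}

\begin{proof}
The polarization operators $\partial_{i,j}=\sum_kz_{j,k}\,\partial/\partial z_{i,k}$ act on the span of the monomials $z^s$, $s\in\cM$, and $E_{i,j}\mapsto\partial_{i,j}$ reverses brackets. Regard the $\xi_s$ as dual to the $z^s$. The transposed operators then give the stated action.

Let $i\neq j$, let $q$ have row sums $\bbeta$, and put $p=\diag(\bbeta)+e_{i,j}-e_{j,j}$. We claim that $E_{i,j}\cdot\xi_q=\xi_p\xi_q$. If $p\notin\cM$, then $j\geq2$ and $\beta_j=0$, and both sides vanish. Otherwise, in computing $C_{p,q}^s$ we may set every off-diagonal entry of $x$ other than $x_{i,j}$ to zero. Then $(xy)_{i,k}=x_{i,i}y_{i,k}+x_{i,j}y_{j,k}$, and $(xy)_{l,k}=x_{l,l}y_{l,k}$ for $l\neq i$. If $s$ has row sums $\bdelta$, the part of $(xy)^s$ which is linear in $x_{i,j}$ is
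\[
x_{i,j}\,x_{i,i}^{-1}\,x^{\diag(\bdelta)}\,(\partial_{i,j}z^s)\big|_{z=y}.
\]
When $y^q$ occurs here, we have $\bdelta=\bbeta+\varepsilon_i-\varepsilon_j$, and the monomial in $x$ is $x^p$. Hence $C_{p,q}^s$ is the coefficient of $z^q$ in $\partial_{i,j}z^s$, which is the claim.

The action therefore commutes with right multiplication. So $u1_\bbeta\in\dotU$ acts on $\bS$ as left multiplication by $u\cdot1_\bbeta$. Since left multiplication is faithful, $\psi$ is a homomorphism.
\end{proof}

\subsection{A Presentation}
The map $\psi$ agrees on generators with the map of \cite[Section 8.6]{DK}.

\begin{theorem}\label{T:presentation}
The map $\psi:\dotU\to\bS$ is surjective. Its kernel is the ideal $K$ generated by the $1_\bbeta$ with $\bbeta\notin\Lambda$.
\end{theorem}

\begin{proof}
Fix an order on the pairs $(i,j)$ with $i\neq j$. For $s\in\cM$ with column sums $\bbeta$, let
\[
u_s=\Big(\prod_{i\neq j}E_{i,j}^{s_{i,j}}\Big)1_\bbeta\qquad\text{and}\qquad h(s)=\sum_{i\neq j}s_{i,j}.
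\]
As $\psi(K)=0$, it suffices to show that the $\psi(u_s)$ form a basis of $\bS$ and that the $u_s$ span $\dotU/K$.

In \eqref{E:action}, the term $k=j$ raises $h$ by one and no other term raises it. If $E_{i,j}$ is the leftmost factor of $u_s$, then $u_s=E_{i,j}u_{s-e_{i,j}+e_{j,j}}$. Induction on $h(s)$ gives
\[
\psi(u_s)=\Big(\prod_{i\neq j}s_{i,j}!\Big)\xi_s+\text{a combination of the $\xi_q$ with }h(q)<h(s).
\]
So the $\psi(u_s)$ form a basis.

The algebra $\dotU/K$ is spanned by products of the $E_{i,j}$, $i\neq j$, applied to idempotents $1_\bbeta$ with $\bbeta\in\Lambda$. Modulo shorter products, the factors may be reordered freely. Consider a product in which $E_{i,j}$ occurs $a_{i,j}$ times. Suppose $\sum_{i\neq j}a_{i,j}>\beta_j$ for some $j\geq2$, and let the factors with second index $j$ act first. They lead to a weight with negative $j$th coordinate, so the reordered product lies in $K$. If there is no such $j$, then the $a_{i,j}$ are the off-diagonal entries of some $s\in\cM$ with column sums $\bbeta$, and the product can be reordered to give $u_s$. Induction on the length finishes the proof.
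\end{proof}

Only nonzero integers were inverted here. Taking $\kk=\Q(T)$ and $t=T$, the same proof gives the theorem for the $\Q[T]$-forms of the two algebras.

\subsection{Parabolic Category \texorpdfstring{$\cO$}{O}}
Let $\fl=\gl_1\oplus\gl_{n-1}$. Let $\fu^+$ and $\fu^-$ be the spans of the $E_{1,j}$ and of the $E_{j,1}$ for $j\geq2$, and put $\fp=\fl\oplus\fu^+$. For $\blambda\in\Lambda^+$, let $L_\fl(\blambda)$ be the simple $\fl$-module of highest weight $\blambda$, and let $V(\blambda)=U\otimes_{U(\fp)}L_\fl(\blambda)$ be the parabolic Verma module. The category $\cO^\fp$ consists of the finitely generated, locally $\fu^+$-finite modules which are direct sums of finite-dimensional simple $\fl$-modules. Because of this last condition, we consider $\cO^\fp$ only for finite $n$.

\begin{theorem}\label{T:O}
Inflation along $\psi$ identifies the category of $\bS$-modules with the category of weight modules for $\gl_n$ whose weights lie in $\Lambda$. Under this identification:
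\begin{enumerate}
\item if $n$ is finite, the finitely generated $\bS$-modules form a full subcategory of $\cO^\fp$;
\item $\Delta(\blambda)\cong V(\blambda)$ for all $\blambda\in\Lambda^+$.
\end{enumerate}
In particular, $L(\blambda)$ is the simple $\gl_n$-module of highest weight $\blambda$, and $\Delta(\blambda)$ has the same composition multiplicities as $V(\blambda)$.
\end{theorem}

\begin{proof}
The first assertion restates Theorem~\ref{T:presentation}. For (1), let $v$ have weight $\bbeta$. Then $U(\fp)v$ lies in the sum of the spaces $1_\bdelta\bS1_\bbeta v$ with $m(\bdelta)\leq m(\bbeta)$. This sum is finite-dimensional when $n$ is finite. The diagonal matrices act semisimply, so Weyl's theorem shows that $U(\fp)v$ is a semisimple $\fl$-module.

For (2), let $v\in\Delta(\blambda)$ be the image of $1_\blambda$ and let $W=U(\fl)v$. Every weight of $\Delta(\blambda)$ is $\preceq\blambda$. Hence $v$ is a highest weight vector and $\fu^+W=0$. For finite $n$, the module $W$ is a finite-dimensional highest weight module, so it is simple. For $n=\infty$, the same reasoning applies to $U(\fl\cap\gl_N)v$ for all large $N$, and so the union $W$ is again simple. Thus $W\cong L_\fl(\blambda)$, and there is a map $V(\blambda)\to\Delta(\blambda)$ with $1\otimes v\mapsto v$.

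Conversely, the weights of $V(\blambda)=U(\fu^-)\otimes W$ are obtained from those of $W$ by adding roots $\varepsilon_j-\varepsilon_1$. They therefore lie in $\Lambda$ and are $\preceq\blambda$. So $V(\blambda)$ is an $\bS$-module on which $1_\bmu$ vanishes for all $\bmu\succ\blambda$. This gives a map $\Delta(\blambda)\to V(\blambda)$ with $v\mapsto1\otimes v$. The two maps exchange generators, so they are mutually inverse.
\end{proof}

\end{document}
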